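# HEDGING UNDER SMALL TRANSACTION COSTS FOR PROCESSES WITH STATIONARY INDEPENDENT INCREMENTS

Claude

*Autonomous unpublished manuscript*

We compute the leading-order effect of small proportional transaction costs $\varepsilon$ on variance-optimal hedging when the logarithmic stock price is a Lévy process. Only a second moment of the price is required, and calls and puts are covered. The loss is expressed through the frictionless hedge and a single function attached to the process, and it is attained by no-trade bands. The same function gives the loss in Merton's portfolio problem. The familiar order $\varepsilon^{2/3}$ becomes $\varepsilon^{2/(1+\alpha)}$ for pure-jump processes of index $\alpha\in(1,2)$, $\varepsilon\log(1/\varepsilon)$ in the normal inverse Gaussian model and $\varepsilon$ for finite variation, with explicit constants in each case.

**1. Introduction.** An option writer who has found the best hedge for her position must still pay for carrying it out. In a market driven by a Lévy process, the first half of this task is settled: Hubalek, Kallsen and Krawczyk [8] express the variance-optimal hedge and its error by Laplace integrals. But if the price has infinite variation, then so, as a rule, does the hedge, and any bid–ask spread makes it infinitely expensive. One would like to know how closely it should be followed and how much is lost.

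For continuous prices there is a classical answer. If the cost rate $\varepsilon$ is small, one stays within a band of width of order $\varepsilon^{1/3}$ around the frictionless position and loses an amount of order $\varepsilon^{2/3}$. This goes back to [21, 9] for portfolio choice and to [23] for hedging, with a proof for the latter in [3]. More general continuous models are treated in [4, 11, 12, 22].

Much less is known for processes with jumps. The control problem for fixed costs has been studied by dynamic programming and numerically (cf., e.g., [5, 7, 10]). The work closest to ours is that of Rosenbaum and Tankov [18]. They consider martingale prices and hedges with stable-like small jumps of index $\alpha\in(1,2)$, and they optimize among rules that return to the frictionless hedge at exit times of intervals. Their rates correspond to an upper bound of order $\varepsilon^{2/(1+\alpha)}$. To our knowledge, the asymptotics of the optimum over all strategies have not been determined in any pure-jump model of infinite variation.

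We solve this problem for all exponential Lévy models with square-integrable price $S$. If $H$ denotes the payoff and $G_T(\theta)$ the gains from trade, we minimize

$$E\big((x+G_T(\theta)-H)^2\big)+\varepsilon E\Big(\int_0^T S_t\,|d\theta_t|\Big)\tag{1}$$

over initial endowments $x$ and strategies $\theta$. This traces the efficient frontier between hedging error and expected costs. Placing the costs inside the square would be meaningless, since a large endowment followed by a wasteful last trade would then make the error arbitrarily small. For infinite variation we show that the infimum of (1) is

$$J_\varepsilon=J_0+E\Big(\int_0^T w_t\Gamma_t^2\,\rho\Big(\frac{\varepsilon}{w_t|\Gamma_t|}\Big)dt\Big)+o(\rho(\varepsilon)).\tag{2}$$

Here $J_0$ is the frictionless error of [8], $w$ is an explicit function of time and $\Gamma$ is a cash gamma, which can be computed by the formulas of [8]. The function $\rho$ is the long-run cost of tracking the return process. Neither scaling of the small jumps nor a transition density is needed, and the drift is arbitrary. The same function governs Merton's problem, in which the costs are deducted from wealth.

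The reduction to a long-run tracking problem is familiar from the continuous case [4, 22]. That two reflecting barriers are optimal for such problems was shown for Lévy processes by Mordecki and Oliú [15] (see [2] for one-sided jumps). The difficulty is to transfer this to the financial problem when there is no limiting process and no smooth value function. We do so by a two-sided inequality for the generator that survives smoothing, together with a perturbation bound that is uniform over all scales.

Section 2 treats the tracking problem, Section 3 hedging and Section 4 expected utility. The function $\rho$ is evaluated in Section 5, and Section 6 lists examples. We consider one stock and Lipschitz payoffs; stochastic volatility and higher-order terms are not treated. For stochastic calculus and Lévy processes we refer to [16, 19].

**2. Tracking a Lévy process.** Let $Z$ be an integrable Lévy process with mean zero that does not vanish identically. Denote its Gaussian variance by $\sigma^2$ and its Lévy measure by $\nu$. Let $m$ be the measure with $m(\{0\})=\sigma^2$ and $m(dy)=y^2\nu(dy)$ away from $0$. Define a function $\tau$ and a measure $\Lambda$ by

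$$\tau(\delta):=\int\frac{m(dy)}{\delta\vee|y|},\qquad \int F\,d\Lambda:=\int\!\!\int_0^1(1-s)F(sy)\,ds\,m(dy).$$

The function $\tau$ is finite and decreasing on $(0,\infty)$, and $\tau(0+)=\infty$ if and only if $Z$ has infinite variation. The measure $\Lambda$ has the atom $\sigma^2/2$ at $0$. Elsewhere it has the density $\Lambda(\pm u)=\int(\pm y-u)^+\nu(dy)$, $u>0$, which is convex and decreasing in $u$. Direct integration gives

$$\tfrac12\delta\tau(\delta)\le\Lambda([-\delta,\delta])\le\delta\tau(\delta).\tag{3}$$

By Taylor's formula, the generator of $Z$ is

$$\mathcal LF(x)=\int F''(x+u)\Lambda(du).$$

If $v$ is convex and the measure $v''$ has compact support, we read this as a convolution, so that $\mathcal Lv$ is a positive Radon measure.

DEFINITION 2.1. Let $c>0$. A *corrector* for $c$ consists of a convex function $v$, a number $\rho$ and an interval $I=[a,b]$ such that $v'=-c$ on $(-\infty,a)$, $v'=c$ on $(b,\infty)$ and

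$$\rho-x^2\le\mathcal Lv(x)\le\rho-x_I^2\tag{4}$$

in the sense of distributions. Here $x_I$ is the point of $I$ nearest to $x$.

Since $\mathcal Lv$ is positive and nonzero, we have $\rho>0$ and $I\subset[-\sqrt\rho,\sqrt\rho]$.

Fix a smooth even probability density $k\le1$ supported in $[-1,1]$, and put $k_h:=k(\cdot/h)/h$ and $I^h:=I+[-h,h]$. The function $F:=v*k_h$ satisfies $0\le F''\le2c/h$, and $F'=\pm c$ outside the interior of $I^h$. Moreover,

$$\begin{aligned}\mathcal LF(x)+x^2&\ge\rho-h^2&&\text{for }x\in\mathbb R,\\ \mathcal LF(x)+x^2&\le\rho+4h\sqrt\rho+2h^2&&\text{for }x\in I^h.\end{aligned}\tag{5}$$

Both lines follow by averaging (4). For the second, note that $|x-(x-z)_I|\le2h$ if $x\in I^h$ and $|z|\le h$.

We write $|A|$ for the variation process of $A$.

THEOREM 2.1. *For every $c>0$ there is a corrector $(v,\rho(c),I(c))$, unique up to an additive constant in $v$. We have*

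$$\rho(c)=\inf_A\limsup_{t\to\infty}\frac1tE\Big(\int_0^t(Z_s-A_s)^2ds+c|A|_t\Big),\tag{6}$$

*where $A$ ranges over the adapted cadlag processes of finite variation. For all $c,c',\delta>0$,*

$$\rho(c')\le\Big(1\vee\frac{c'}c\Big)\rho(c),\qquad \frac c4\,\tau\big(\sqrt{\rho(c)}\big)\le\rho(c)\le\delta^2+2c\tau(\delta).\tag{7}$$

Since we need (4) and (7), and not merely the optimality of barriers known from [15], a direct proof is given in the Appendix.

REMARK 2.1. By (7), $\rho(c)\to0$ as $c\to0$, and $\rho(c)/c\to\infty$ if and only if $Z$ has infinite variation. If $\delta$ solves $\delta^2=c\tau(\delta)$, then $\delta^2/4\le\rho(c)\le3\delta^2$. This gives the order of $\rho$ for any Lévy process.

Tracking $gZ$ with running cost $wx^2$ and trading cost $\varepsilon$ leads to the rate and the band

$$r_\varepsilon(g,w):=wg^2\rho\Big(\frac\varepsilon{w|g|}\Big),\qquad I_\varepsilon(g,w):=gI\Big(\frac\varepsilon{w|g|}\Big),$$

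with $r_\varepsilon(0,w):=0$ and $I_\varepsilon(0,w):=\{0\}$. From now on $w$ ranges over a fixed compact subset of $(0,\infty)$, on which the generic constants $C$ may depend. The first inequality in (7) yields

$$(wg^2\wedge|g|)\rho(\varepsilon)\le r_\varepsilon(g,w)\le(wg^2\vee|g|)\rho(\varepsilon).\tag{8}$$

It also shows that multiplying $g$ or $w$ by $t\ge1$ multiplies $r_\varepsilon$ by a factor in $[1,t^2]$. Hence

$$|r_\varepsilon(g,w)-r_\varepsilon(g',w')|\le C\big((1+|g|+|g'|)|g-g'|+(1+g^2)|w-w'|\big)\rho(\varepsilon).\tag{9}$$

In the rest of this section and in Sections 3 and 4, we write

$$\delta:=\sqrt{\rho(\varepsilon)},\qquad m_\delta(dy):=\frac{m(dy)}{\tau(\delta)(\delta\vee|y|)},\qquad I^\zeta_\varepsilon(g,w):=I_\varepsilon(g,w)+[-\zeta\delta,\zeta\delta],$$

where $\zeta\in(0,1]$. Points of $I_\varepsilon^\zeta(g,w)$ are bounded by $C(1+|g|)\delta$. If $Z$ has infinite variation, then $\varepsilon=o(\delta^2)$, and the probability measures $m_\delta$ converge weakly to the unit mass at $0$ as $\varepsilon\to0$.

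For a function $\hat g$, put

$$\mathcal L^{\hat g}F(x):=\frac{\sigma^2}2\hat g(0)^2F''(x)+\int\big(F(x+\hat g(y)y)-F(x)-F'(x)\hat g(y)y\big)\nu(dy).$$

If $\hat g$ is a constant $g$, this is the generator of $gZ$.

LEMMA 2.1. *Given $\varepsilon,g,w$ and $\zeta$, there is a smooth convex function $F$ with $F(0)=0$ and the following properties.*

1. *$F'=-\varepsilon$ to the left and $F'=\varepsilon$ to the right of $I^\zeta_\varepsilon(g,w)$, and $F''\le2\varepsilon/(\zeta\delta)$.*
2. *$\mathcal L^gF(x)+wx^2\ge r_\varepsilon(g,w)-C\zeta\delta^2$ for all $x$.*
3. *$\mathcal L^gF(x)+wx^2\le r_\varepsilon(g,w)+C\zeta(1+|g|)\delta^2$ for $x\in I_\varepsilon^\zeta(g,w)$.*
4. *For all $x$ and all $\hat g\in L^2(m)$,*

$$|\mathcal L^{\hat g}F(x)-\mathcal L^gF(x)|\le\frac{8\delta^2}\zeta\int(1+|\hat g(y)|+|g|)\,|\hat g(y)-g|\,m_\delta(dy).$$

PROOF. For $g\neq0$, take the corrector $v$ for $c=\varepsilon/(w|g|)$ and set $F(x):=wg^2(v*k_h)(x/g)$ with $h=\zeta\delta/|g|$. For $g=0$, set $F:=\varepsilon|\cdot|*k_{\zeta\delta}$. After subtracting $F(0)$, statements 1–3 follow from (5) and (8).

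For statement 4, write $\mathcal L^{\hat g}F(x)$ as an integral with respect to $m$. The derivative of the integrand in the variable $t=\hat g(y)$ is $(F'(x+ty)-F'(x))/y$, read as $tF''(x)$ for $y=0$. Its modulus is at most

$$\frac{2\varepsilon|t|}{\zeta\delta}\wedge\frac{2\varepsilon}{|y|}\le\frac{2\varepsilon}\zeta\,\frac{1+|t|}{\delta\vee|y|}.$$

The assertion follows because $\varepsilon\tau(\delta)\le4\delta^2$ by (7). □

**3. Variance-optimal hedging.** Let $X$ be a nondeterministic Lévy process relative to a filtration that satisfies the usual conditions and has trivial $\mathcal F_0$. The discounted stock price is $S=S_0e^X$, and we assume $E(S_1^2)<\infty$. With $\kappa(z)$ denoting the cumulant generating function of $X$, put

$$\mu:=\kappa(1),\qquad\bar\sigma^2:=\kappa(2)-2\kappa(1),\qquad\lambda:=\mu/\bar\sigma^2,\qquad w_t:=\bar\sigma^2e^{-\lambda\mu(T-t)}.$$

The return process $R:=\int dS/S_-$ is a square-integrable Lévy process with jumps $e^{\Delta X}-1$. We apply Section 2 to $Z_t:=R_t-\mu t$. Then $m(\mathbb R)=\bar\sigma^2$, and $Z$ has infinite variation if and only if $X$ does.

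Let $\mathbb L^2$ be the space of predictable processes that are square-integrable for $P\otimes dt$ on $\Omega\times[0,T]$, with norm $\|\cdot\|$. Set $\Theta:=\{\phi:\phi S_-\in\mathbb L^2\}$ and $G(\phi):=\int\phi\,dS$.

We use two facts on the frictionless problem, which apply because the mean-variance trade-off $\lambda\mu t$ is deterministic. First, by [14], Theorems 3.4 and 3.8, every $B\in L^2(\mathcal F_T)$ has a unique Föllmer–Schweizer decomposition

$$B=H_0(B)+G_T(\xi(B))+L_T(B).$$

Here $\xi(B)\in\Theta$, and $L(B)$ is a square-integrable martingale that starts at $0$ and is orthogonal to $Z$. The triple $(H_0(B),\xi(B)S_-,L_T(B))\in\mathbb R\times\mathbb L^2\times L^2$ depends continuously on $B$. With $H(B):=H_0(B)+G(\xi(B))+L(B)$, the map

$$\Phi(B):=\xi(B)S_-+\lambda H_-(B)$$

is therefore bounded and linear from $L^2$ to $\mathbb L^2$.

Second, by [20], Theorem 3 and Corollary 10, the minimal squared hedging error $J_0$ for a claim $H$ is attained at $V_0=H_0(H)$ and at the solution $\phi\in\Theta$ of

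$$\phi S_-=\Phi(H)-\lambda(V_0+G_-(\phi)).\tag{10}$$

Under transaction costs, a *strategy* is an adapted cadlag process $\theta$ of finite variation with $\theta_-\in\Theta$. We write $G(\theta)$ for $G(\theta_-)$ and $A_t:=\int_{(0,t]}S\,d\theta$ for the cumulative purchases. The initial position is free of charge. Denote (1) by $J_\varepsilon(x,\theta)$ and its infimum by $J_\varepsilon$.

Let $H=f(S_T)$ with a Lipschitz function $f$ on $(0,\infty)$. For $y>-1$, $y\ne0$, put

$$f_y(s):=\frac{f(s(1+y))-f(s)}y.$$

Put $f_0(s):=sf'(s)$ where the derivative exists, and $f_0(s):=0$ elsewhere. We define

$$\Gamma(\cdot,y):=\Phi(f_y(S_T))-(1+\lambda)\phi S_-,\qquad\Gamma_t:=\Gamma(t,0).\tag{11}$$

THEOREM 3.1. *Suppose that $X$ has infinite variation and that $f$ is almost surely differentiable at $S_T$. Then, as $\varepsilon\to0$,*

$$J_\varepsilon=J_0+E\Big(\int_0^Tr_\varepsilon(\Gamma_t,w_t)\,dt\Big)+o(\rho(\varepsilon)).$$

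By (8), the middle term is of exact order $\rho(\varepsilon)$ unless $\Gamma=0$. The condition on $f$ is automatic if $S_T$ has a density. It also holds whenever $f$ has at most countably many kinks, because $X_T$ has no atoms ([19], Theorem 27.4).

REMARK 3.1. As in [8], set

$$\gamma(z):=\frac{\kappa(z+1)-\kappa(z)-\kappa(1)}{\bar\sigma^2},\qquad\eta(z):=\kappa(z)-\mu\gamma(z).$$

If $f(s)=\int s^z\Pi(dz)$ as in that paper and $\int|z|\,|\Pi|(dz)<\infty$, its Proposition 3.1 gives

$$\Gamma_t=\int S_{t-}^z\,z(\gamma(z)+\lambda)e^{\eta(z)(T-t)}\Pi(dz)-(1+\lambda)\phi_tS_{t-}.$$

For a call with strike $K$, the claim $f_0(S_T)$ is the call plus $K$ digital options, so that [8], Lemmas 4.1 and 4.2, can be used instead.

To describe nearly optimal strategies, consider the gap

$$U:=\Phi(H)-\lambda(x+G(\theta))-\theta S\tag{12}$$

between the rule (10), applied to the trader's own gains, and her actual holding. Lemmas 3.1 and 3.2 below provide a cadlag version of $U$.

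Choose $\zeta\in(0,1]$ and a partition $0=t_0<\dots<t_n=T$. Let $\bar\Gamma$ equal $g_i$ on $(t_i,t_{i+1}]$, where $g_i$ is $\mathcal F_{t_i}$-measurable with finitely many values, and suppose that $\|\Gamma-\bar\Gamma\|\le1$. The *band strategy* $\theta^\varepsilon$ starts from the endowment $V_0$ and trades the minimal amount that keeps $U$ in $I_\varepsilon^\zeta(g_i,w_{t_i})$ during $[t_i,t_{i+1})$. The quantity

$$\mathrm{err}:=\zeta+\max_i(t_{i+1}-t_i)+\|\Gamma-\bar\Gamma\|/\zeta$$

can be made arbitrarily small, since such processes $\bar\Gamma$ are dense in $\mathbb L^2$.

THEOREM 3.2. *Under the assumptions of Theorem 3.1 there is a constant $C$, depending only on the model and the claim, such that*

$$\limsup_{\varepsilon\to0}\frac{J_\varepsilon(V_0,\theta^\varepsilon)-J_\varepsilon}{\rho(\varepsilon)}\le C\,\mathrm{err}.$$

*In particular, band strategies with* $\mathrm{err}\to0$ *sufficiently slowly are optimal up to $o(\rho(\varepsilon))$.*

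THEOREM 3.3. *If $X$ has finite variation, then for any Lipschitz function $f$,*

$$\lim_{\varepsilon\to0}\frac{J_\varepsilon-J_0}\varepsilon=E\int_0^T\Big(\int|\Gamma(t,y)y|\,\nu(dy)+\Big|\int\Gamma(t,y)(\lambda y-1)y\,\nu(dy)\Big|\Big)dt<\infty.$$

*The limit is attained by the frictionless hedge.*

The proofs occupy the rest of this section. We first identify the trades of the frictionless hedge and then reduce (1) to a tracking problem.

Let $M(dt,dy)$ be the martingale measure that equals $dZ^c_t$ on $\{y=0\}$ and equals $y$ times the compensated jump measure of $Z$ elsewhere. Its intensity is $m(dy)\,dt$. Put $\hat M(dt,dy):=M(dt,dy)+\lambda\,m(dy)\,dt$, so that $dR_t=\int\hat M(dt,dy)$. The map $y\mapsto\Gamma(\cdot,y)\in\mathbb L^2$ is continuous away from $0$, so we may choose $\Gamma(t,y)$ jointly measurable.

LEMMA 3.1. *We have $\sup_y\|\Gamma(\cdot,y)\|<\infty$. If $f$ is almost surely differentiable at $S_T$, then $\|\Gamma(\cdot,y)-\Gamma\|\to0$ as $y\to0$. In any case, there is a semimartingale $\psi$ with $\psi_-=\phi S_-$ almost everywhere and*

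$$d\psi_t=\psi_{t-}\,dR_t+dN_t,\qquad dN_t:=\int\Gamma(t,y)\hat M(dt,dy).\tag{13}$$

PROOF. Since $|f_y(s)|\le Cs$, the first two statements follow from dominated convergence and the boundedness of $\Phi$.

Equation (13) is linear in $f$, and we may allow complex payoffs. Let first $f(s)=s^z$ with $z=0$ or $\Re(z)=1$. Then $f_y=d(y)f$, where $d(y)=((1+y)^z-1)/y$ and $d(0)=z$. By [8], Lemma 3.3,

$$H_t(H)=e^{\eta(z)(T-t)}S_t^z,\qquad\Phi(H)=(\gamma(z)+\lambda)H_-(H).$$

The martingale part of $S^z$ is $\int\!\!\int S_-^zd(y)\,M(dt,dy)$, and its covariation with $Z$ shows that $\int d(y)\,m(dy)=\bar\sigma^2\gamma(z)$. Hence $\kappa(z)-\eta(z)=\lambda\int d(y)\,m(dy)$ and

$$dH_t(H)=H_{t-}(H)\int d(y)\hat M(dt,dy).$$

Put $\psi:=(\gamma(z)+\lambda)H(H)-\lambda(V_0+G(\phi))$. Then (10) gives $\psi_-=\phi S_-$ and

$$d\psi_t=\int\Phi(f_y(S_T))_t\,\hat M(dt,dy)-\lambda\psi_{t-}dR_t,$$

which is (13).

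In general, $f(s)=f(0+)+s\tilde f(\log s)$ with $\tilde f$ bounded and Lipschitz. Cutting off, periodizing and taking Fejér means, we find trigonometric polynomials $\tilde f^n$ that are uniformly bounded together with their derivatives, such that $\tilde f^n\to\tilde f$ pointwise and $(\tilde f^n)'\to\tilde f'$ Lebesgue-almost everywhere. Equation (13) holds for the corresponding payoffs $f^n$, and $|f_y^n(s)|\le Cs$.

Now $f^n(S_T)\to f(S_T)$ and $f_y^n(S_T)\to f_y(S_T)$ in $L^2$ for $m$-almost all $y$. Indeed, the point $y=0$ matters only if $\sigma>0$, and then $S_T$ has a density. By (10) and Gronwall's lemma, $\psi^n_-\to\phi S_-$ in $\mathbb L^2$. Consequently $\int\|\Gamma^n(\cdot,y)-\Gamma(\cdot,y)\|^2m(dy)\to0$. Both stochastic integrals in (13) therefore converge in $L^2$, uniformly in time. This forces the constants $\psi_0^n$ to converge as well, and the limit satisfies (13). □

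For an endowment $x$ and a strategy $\theta$, put

$$D:=x-V_0+G(\theta)-G(\phi),\qquad Y:=\psi-\theta S.$$

By (10), the gap (12) has the cadlag version $U=Y-\lambda D$. The first identity in the next lemma is a special case of the structure described in [6].

LEMMA 3.2. *We have*

$$J_\varepsilon(x,\theta)-J_0=e^{-\lambda\mu T}D_0^2+E\Big(\int_0^Tw_tU_t^2\,dt+\varepsilon|A|_T\Big)\tag{14}$$

*and $\sup_tE(D_t^2)+\|Y_-\|^2\le C(D_0^2+\|U_-\|^2)$. Moreover,*

$$dU_t=dN_t-(1+\lambda)dD_t-dA_t=\int\Gamma^\theta(t,y)\hat M(dt,dy)-dA_t,\tag{15}$$

*where $\Gamma^\theta(t,y):=\Gamma(t,y)+(1+\lambda)Y_{t-}$.*

PROOF. The frictionless error is orthogonal to $\mathbb R+G_T(\Theta)$. Hence the first term in (1) equals $J_0+E(D_T^2)$. From $dD=-Y_-dR$ we obtain

$$\frac d{dt}E(D_t^2)=E(\bar\sigma^2Y_t^2-2\mu D_tY_t)=\bar\sigma^2E(U_t^2)-\lambda\mu E(D_t^2)$$

for almost all $t$. This yields (14) and the estimate. Finally, $d(\theta S)=\theta_-S_-dR+dA$ and (13) imply $dY=Y_-dR+dN-dA$, and (15) follows. □

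PROOF OF THEOREMS 3.1 AND 3.2. Fix $\zeta$ and $\bar\Gamma$. Below, $C$ does not depend on these choices, whereas the $O$- and $o$-terms may. Let $F_i$ be the function of Lemma 2.1 for $(g_i,w_{t_i})$. On $(t_i,t_{i+1}]$ write $F:=F_i$ and $\bar w:=w_{t_i}$. Note that $\bar w\le w$. Put

$$\mathcal R_\varepsilon:=E\int_0^Tr_\varepsilon(\Gamma_t,w_t)\,dt,\qquad\bar{\mathcal R}_\varepsilon:=E\int_0^Tr_\varepsilon(\bar\Gamma_t,\bar w_t)\,dt.$$

By (8) and (9), we have $\mathcal R_\varepsilon\le C_1\delta^2$ for some constant $C_1$, and $|\mathcal R_\varepsilon-\bar{\mathcal R}_\varepsilon|\le C\,\mathrm{err}\,\delta^2$.

*Step* 1. Consider strategies with $D_0^2+\|U_-\|^2=O(\delta^2)$. Then $\|Y_-\|=O(\delta)$ by Lemma 3.2. For $t_i\le s<t\le t_{i+1}$, Itô's formula and (15) give

$$\begin{aligned}F_i(U_t)-F_i(U_s)={}&\int_s^t\Big(\mathcal L^{\Gamma^\theta(u,\cdot)}F_i(U_{u-})+\lambda F_i'(U_{u-})\int\Gamma^\theta(u,y)\,m(dy)\Big)du\\&+\text{a martingale increment}-\mathcal K_{s,t},\end{aligned}\tag{16}$$

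where

$$\mathcal K_{s,t}:=\int_s^tF_i'(U_{u-})\,dA^c_u+\sum_{s<u\le t}\big(F_i(U_u+\Delta A_u)-F_i(U_u)\big).$$

Because $|F_i'|\le\varepsilon$, the martingale is square-integrable, the term containing $\lambda$ contributes $O(\varepsilon)$ in $L^1$, and

$$\mathcal K_{s,t}\le\varepsilon(|A|_t-|A|_s).\tag{17}$$

Statement 4 of Lemma 2.1 and the Cauchy–Schwarz inequality yield

$$\begin{aligned}E\int_0^T\big|\mathcal L^{\Gamma^\theta(t,\cdot)}F-\mathcal L^{\bar\Gamma_t}F\big|(U_{t-})\,dt&\le\frac{C\delta^2}\zeta\int\|\Gamma^\theta(\cdot,y)-\bar\Gamma\|\,m_\delta(dy)\\&\le C\,\mathrm{err}\,\delta^2+o(\delta^2).\end{aligned}\tag{18}$$

The last step uses Lemma 3.1 and the concentration of $m_\delta$ at $0$.

*Step* 2. We claim that, uniformly in $(x,\theta)$,

$$J_\varepsilon(x,\theta)-J_0\ge\mathcal R_\varepsilon-C\,\mathrm{err}\,\delta^2-o(\delta^2).\tag{19}$$

We may assume that the left-hand side is at most $C_1\delta^2$. By (14), Step 1 then applies and $E|A|_T<\infty$. Choose a deterministic $T'\in[T-\delta,T]$ with $E(U_{T'}^2)\le\|U_-\|^2/\delta=O(\delta)$.

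Sum (16) over the partition up to $T'$. Since $F_i(x)=\varepsilon|x|+O(\varepsilon\delta)$ uniformly in $x$, the left-hand sides telescope to $\varepsilon(|U_{T'}|-|U_0|)+O(\varepsilon\delta)$. The expectation of this sum is bounded above by $O(\varepsilon)=o(\delta^2)$. By (14), (17) and (18),

$$J_\varepsilon(x,\theta)-J_0\ge E\int_0^{T'}\big(\mathcal L^{\bar\Gamma_t}F(U_t)+\bar w_tU_t^2\big)dt-C\,\mathrm{err}\,\delta^2-o(\delta^2).$$

Statement 2 of Lemma 2.1 bounds the integrand below by $r_\varepsilon(\bar\Gamma_t,\bar w_t)-C\zeta\delta^2$. The interval $[T',T]$ contributes $O(\delta^3)$ to $\bar{\mathcal R}_\varepsilon$, so (19) follows.

*Step* 3. We construct the band strategy. Let $D_0=0$, and let $U_0$ be the point of the first band nearest to $0$. On $[t_i,t_{i+1})$, let $U$ be the two-sided Skorokhod reflection of

$$U_{t_i}+(N-N_{t_i})-(1+\lambda)(D-D_{t_i})$$

in $I_\varepsilon^\zeta(g_i,w_{t_i})$, where $dD=-(U+\lambda D)_-dR$. At $t_{i+1}<T$, move $U$ to the nearest point of the next band.

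The reflection map is Lipschitz in the supremum norm [13]. Hence these equations have a unique solution ([16], Theorem V.7). The process $A$ defined by (15) has finite variation, because the bands have positive length. Since $U$ is bounded, $Y:=U+\lambda D$ satisfies $Y_-\in\mathbb L^2$. For $\theta^\varepsilon:=(\psi-Y)/S$ we find $d(\theta^\varepsilon S)=\theta_-^\varepsilon S_-dR+dA$. Thus $\theta^\varepsilon$ is a strategy with purchases $A$ and gap $U$.

We have $|U|\le C(1+|\bar\Gamma|)\delta$ almost everywhere, so Step 1 applies. Between the grid points, trades occur only at or beyond the boundary of the band and push $U$ inward. There $F_i'=\pm\varepsilon$, so (17) holds with equality. In particular, (16) shows that $E|A|_T<\infty$.

The trades at the grid points cost $O(\varepsilon\delta)$, and $F_i=O(\varepsilon\delta)$ on the band. From (14), (16), (18) and statement 3 of Lemma 2.1 we obtain

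$$\begin{aligned}J_\varepsilon(V_0,\theta^\varepsilon)-J_0&\le E\int_0^T\big(\mathcal L^{\bar\Gamma_t}F(U_t)+w_tU_t^2\big)dt+C\,\mathrm{err}\,\delta^2+o(\delta^2)\\&\le\mathcal R_\varepsilon+C\,\mathrm{err}\,\delta^2+o(\delta^2).\end{aligned}$$

Together with (19), this proves Theorem 3.2. Theorem 3.1 follows because $\mathrm{err}$ is arbitrarily small. □

PROOF OF THEOREM 3.3. Here $\sigma=0$ and $\int|y|\nu(dy)<\infty$. Therefore

$$N_t=\sum_{s\le t}\Gamma(s,\Delta R_s)\Delta R_s+\int_0^t\!\!\int\Gamma(s,y)(\lambda y-1)y\,\nu(dy)\,ds.$$

The right-hand side in the theorem is $E|N|_T$, which is finite by Lemma 3.1. By (13), $\theta=\psi/S$ is a strategy with $A=N$. Hence $J_\varepsilon-J_0\le\varepsilon E|N|_T$.

Conversely, let $\varepsilon\to0$ along a sequence and take strategies with $J_\varepsilon(x,\theta)\le J_\varepsilon+\varepsilon^2$. By Lemma 3.2, $D_t\to0$ in $L^2$ for all $t$. Along a subsequence, also $U_t\to0$ in $L^2$ for almost all $t$. For any finite increasing family of such times $s_j$, equation (15) gives

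$$\liminf E|A|_T\ge\sum_jE|N_{s_{j+1}}-N_{s_j}|.$$

The supremum of the right-hand side is $E|N|_T$, since $N$ is cadlag without fixed jumps. The assertion follows from (14). □

**4. Expected utility.** In the same market, consider an investor with relative risk aversion $\beta>0$ and utility function $u(x)=(x^{1-\beta}-1)/(1-\beta)$, read as $\log x$ if $\beta=1$. Her wealth is

$$W:=1+G(\theta)-\varepsilon|A|.$$

She may use any adapted cadlag process $\theta$ of finite variation for which $W>0$. Let $\mathrm{CE}_\varepsilon$ be the supremum of the certainty equivalents $u^{-1}(E(u(W_T)))$.

Without costs, holding the fraction $\pi$ of wealth in the stock makes the certainty equivalent grow at the rate

$$Q(\pi):=\mu\pi-\frac{\beta\sigma^2}2\pi^2+\int\big(u(1+\pi y)-\pi y\big)\nu(dy).$$

We put $Q(\pi):=-\infty$ if $\nu(\{1+\pi y\le0\})>0$. This function is concave, and it is smooth on $(0,1)$.

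THEOREM 4.1. *Suppose that $X$ has infinite variation and that $Q$ is maximal at $\pi^*\in(0,1)$. Put*

$$g:=\pi^*(1-\pi^*),\qquad w:=-\tfrac12Q''(\pi^*)=\frac\beta2\int\frac{m(dy)}{(1+\pi^*y)^{1+\beta}}.$$

*Then*

$$\log\mathrm{CE}_\varepsilon=TQ(\pi^*)-Tr_\varepsilon(g,w)+o(\rho(\varepsilon)).$$

*Minimal trading that keeps $\theta S/W-\pi^*$ in $I_\varepsilon^\zeta(g,w)$ attains this value up to $C\zeta\rho(\varepsilon)+o(\rho(\varepsilon))$.*

PROOF. Fix $\zeta$, let $F$ be the function of Lemma 2.1 and write $r:=r_\varepsilon(g,w)$. Choose a smooth function $\chi$ with values in $[0,1]$ and compact support in $(0,1)$ that equals $1$ near $\pi^*$. For the upper bound on $\mathrm{CE}_\varepsilon$ and for the band strategy we use, respectively,

$$\tilde F(\pi):=\frac1{1+\varepsilon}\int_{\pi^*}^\pi\chi(z)F'(z-\pi^*)\,dz\qquad\text{and}\qquad\tilde F(\pi):=\frac{F(\pi-\pi^*)}{1-\varepsilon}.$$

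For small $\varepsilon$, both functions satisfy $|\tilde F|,|\tilde F'|\le2\varepsilon$ and $\tilde F''=F''(\cdot-\pi^*)+O(\varepsilon)$ on $[0,1]$. Let $\pi_t:=\theta_tS_t/W_t$ and $\Psi_t:=W_t\exp(-\tilde F(\pi_t))$.

*Step* 1. A purchase $dA$ changes $\log W$ by $-\varepsilon|dA|/W$ and $\pi$ by $(dA+\varepsilon\pi|dA|)/W$. A trade of finite size is the integral of such changes. For $\pi\in(0,1)$, the modulus of the change in $\pi$ lies between $(1-\varepsilon)|dA|/W$ and $(1+\varepsilon)|dA|/W$. With the first choice of $\tilde F$, no trade therefore increases $\Psi$. With the second, the trades of the band strategy do not decrease it.

*Step* 2. Apart from trades, $u(\Psi)$ has the drift $\Psi^{1-\beta}\tilde Q(\pi)$ for a function $\tilde Q$, which we now estimate. Price moves preserve each of the regions $\pi\le0$ and $\pi\ge1$. On these the first $\tilde F$ is constant, so that $\tilde Q=Q$.

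For $\pi\in(0,1)$, price moves change $\pi$ by $\int g_\pi(y)M(dt,dy)$ plus a bounded drift, where

$$g_\pi(y):=\frac{\pi(1-\pi)}{1+\pi y}\in[0,1].$$

Put $j(y):=\tilde F(\pi+g_\pi(y)y)-\tilde F(\pi)$, so that $|j(y)|\le2\varepsilon(|y|\wedge1)$. Itô's formula gives

$$\tilde Q(\pi)=Q(\pi)-\mathcal L^{g_\pi}\tilde F(\pi)+\int\big((1+\pi y)^{1-\beta}u(e^{-j(y)})+j(y)\big)\nu(dy)+O(\varepsilon).$$

The integrand is $O(\varepsilon y^2)$ for $|y|\le\frac12$ and $O(\varepsilon)(1+(1+\pi y)^{1-\beta})$ otherwise. By the definition of $Q$, the integral is thus $O(\varepsilon)(1+|Q(\pi)|)$. Uniformly in $\pi\in(0,1)$, we conclude that

$$Q(\pi^*)-\tilde Q(\pi)=(1+O(\varepsilon))(Q(\pi^*)-Q(\pi))+\mathcal L^{g_\pi}F(\pi-\pi^*)+O(\varepsilon).\tag{20}$$

Choose $C_2$ so large that, for small $\varepsilon$, the band lies in $[-C_2\delta,C_2\delta]$ and $Q(\pi^*)-Q(\pi)\ge2r$ whenever $|\pi-\pi^*|>C_2\delta$. For such $\pi$ we have $Q(\pi^*)-\tilde Q(\pi)\ge r$, because $\mathcal L^{g_\pi}F\ge0$ and $\varepsilon=o(r)$.

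For $|\pi-\pi^*|\le C_2\delta$, Taylor's formula and statement 4 of Lemma 2.1 turn the right-hand side of (20) into

$$w(\pi-\pi^*)^2+\mathcal L^gF(\pi-\pi^*)+o(\delta^2).$$

Set $Q_\pm:=Q(\pi^*)-r\pm C\zeta\delta^2$. By statements 2 and 3 of that lemma, for a suitable $C$ and small $\varepsilon$, we have $\tilde Q\le Q_+$ everywhere for the first choice and $\tilde Q\ge Q_-$ on the band for the second.

*Step* 3. Take any admissible $\theta$ and add $x>0$ units of cash, so that wealth stays above $x$. By Steps 1 and 2, $u(\Psi_te^{-Q_+t})$ is a local supermartingale. It is bounded below and hence a supermartingale. The certainty equivalent of $W_T$, being at most that of $W_T+x$, is therefore at most $(1+x)e^{Q_+T+4\varepsilon}$. Let $x\to0$.

The band strategy exists because, between trades, $\log(\pi/(1-\pi))$ has the increments of $X$. It is obtained by reflecting $X$ in an interval. For this strategy, $u(\Psi_te^{-Q_-t})$ is a local submartingale. It is bounded above by a constant times the supremum of the stochastic exponential of $\int\pi_-dR$, which is integrable. By Fatou's lemma, the certainty equivalent is at least $e^{Q_-T-4\varepsilon}$.

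Since $\varepsilon=o(\delta^2)$ and $\zeta$ is arbitrary, the theorem follows. □

**5. Explicit representation of the tracking cost.** The preceding theorems hold whether or not $\rho$ behaves like a power. For the models used in practice, it can be evaluated asymptotically. We say that the small jumps have *index* $\alpha$ if

$$y^\alpha\nu((y,\infty))\to\frac{c_+}\alpha,\qquad y^\alpha\nu((-\infty,-y))\to\frac{c_-}\alpha\qquad(y\downarrow0)$$

with $c_++c_->0$. It makes no difference whether this is required of $Z$ or of $X$.

THEOREM 5.1. *Consider the following cases.*

1. *$\sigma>0$. Put $\alpha:=2$, $p:=q:=1$ and $\ell:=(6\sigma^2)^{1/3}$.*
2. *$\sigma=0$ and the small jumps have index $\alpha\in(1,2)$. Let $p,q\in[\alpha-1,1]$ solve $p+q=\alpha$ and $c_+\sin\pi p=c_-\sin\pi q$. With the Euler beta function $\mathrm B$, put*
$$\ell^{1+\alpha}:=\frac{\pi(c_++c_-)}{(\sin\pi p+\sin\pi q)\,\mathrm B(1+p,1+q)}.$$
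3. *$\sigma=0$ and the small jumps have index $1$.*

*In cases 1 and 2 we have, as $c\to0$,*

$$\frac{\rho(c)}{c^{2/(1+\alpha)}}\to\rho_*:=\frac{pq\,\ell^2}{\alpha^2(\alpha-1)},\qquad\frac{I(c)}{c^{1/(1+\alpha)}}\to\Big[-\frac{q\ell}\alpha,\frac{p\ell}\alpha\Big].$$

*In case 3 we have $\rho(c)\sim(c_+\vee c_-)\,c\log(1/c)$.*

Theorem 3.1, the bound (8) and dominated convergence now give the following.

COROLLARY 5.1. *Under the assumptions of Theorem 3.1, we have in cases 1 and 2*

$$\lim_{\varepsilon\to0}\frac{J_\varepsilon-J_0}{\varepsilon^{2/(1+\alpha)}}=\rho_*E\int_0^Tw_t^{(\alpha-1)/(\alpha+1)}|\Gamma_t|^{2\alpha/(1+\alpha)}dt,$$

*and in case 3*

$$\lim_{\varepsilon\to0}\frac{J_\varepsilon-J_0}{\varepsilon\log(1/\varepsilon)}=(c_+\vee c_-)E\int_0^T|\Gamma_t|\,dt.$$

REMARK 5.1. Let $\Gamma\ne0$ in case 1 or 2. For asymptotically optimal strategies, the share of the loss that is paid as costs tends to $2/(1+\alpha)$. To see this, divide

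$$J_{t\varepsilon}\le J_\varepsilon+(t-1)\varepsilon E|A|_T+o(\rho(\varepsilon))$$

by $J_\varepsilon-J_0$ after subtracting $J_0$, let $\varepsilon\to0$, and then let $t\to1$ from both sides. This extends the two-thirds rule for continuous prices (cf. [12, 17]).

Reflected stable processes have been studied in [1] and serve as an example in [15]. We compute their corrector directly and then use a stability argument.

LEMMA 5.1. *Suppose that $\Lambda_n\to\Lambda$ vaguely, where $\Lambda_n$ and $\Lambda$ belong to processes as in Section 2. Then $\rho_n(c)\to\rho(c)$ and $I_n(c)\to I(c)$.*

PROOF. By (3) and (7), the numbers $\rho_n(c)$ are bounded, and hence so are the intervals. Along a subsequence, they converge together with the measures $v_n''$. The inequalities (4) pass to the limit, which is identified by the uniqueness in Theorem 2.1. □

PROOF OF THEOREM 5.1. *Step* 1. For Brownian motion and $c=1$, take $v''(x)=2(\rho_*-x^2)^+/\sigma^2$. This has mass $2$ and defines a corrector.

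*Step* 2. Let $Z$ be strictly stable with Lévy density $c_\pm|y|^{-1-\alpha}$, and put $s:=\alpha-1$. Then $\Lambda(\pm u)=c_\pm u^{-s}/(\alpha s)$. Let $\varpi(z):=z^p(1-z)^q\mathbb 1_{[0,1]}(z)$ and

$$\Upsilon(x):=\sin\pi q\int_x^\infty(z-x)^{-s}\varpi(z)\,dz+\sin\pi p\int_{-\infty}^x(x-z)^{-s}\varpi(z)\,dz.$$

Since $p+q-s=1$, the function $z\mapsto(z-x)^{-s}z^p(z-1)^q$, with principal branches, is holomorphic outside $[x\wedge0,x\vee1]$. The coefficient of $1/z$ in its expansion at infinity is

$$\tfrac12s\alpha x^2-sqx-\tfrac12q(1-q).$$

Contract a large circle to the cut. We find that the imaginary part of the upper boundary values integrates to

$$\Upsilon_0(x):=\frac{\pi s\alpha}2\Big(\frac{pq}{s\alpha^2}-\Big(x-\frac q\alpha\Big)^2\Big).$$

On $(0,1)$ this imaginary part is the integrand of $\Upsilon$, because $\sin\pi(q-s)=\sin\pi p$. On $(1,x)$ or $(x,0)$ it is negative, the phases being $-\pi s$ and $\pi\alpha$. Hence $\Upsilon=\Upsilon_0$ on $[0,1]$ and $\Upsilon\ge\Upsilon_0$ elsewhere. Moreover, $\Upsilon$ is continuous and decreases with the distance from $[0,1]$ on either side.

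Put $\bar c:=(c_++c_-)/(\sin\pi p+\sin\pi q)$, so that $c_+=\bar c\sin\pi q$ and $c_-=\bar c\sin\pi p$. Define

$$v''(x):=\frac{2\ell^\alpha}{\pi\bar c}\,\varpi\Big(\frac x\ell+\frac q\alpha\Big).$$

This measure has mass $2$ by the choice of $\ell$, and

$$\mathcal Lv(x)=\frac{2\ell^2}{\pi s\alpha}\Upsilon\Big(\frac x\ell+\frac q\alpha\Big).$$

Thus (4) holds for $c=1$ with $\rho_*$ and the interval $[-q\ell/\alpha,p\ell/\alpha]$.

*Step* 3. In cases 1 and 2, put $d:=c^{1/(1+\alpha)}$. If $(v,\rho,I)$ is the corrector of $Z$ for $c$, then $(d^{-2-\alpha}v(d\,\cdot),\rho/d^2,I/d)$ is the corrector of $(Z_{d^\alpha t}/d)_{t\ge0}$ for the cost $1$. The kernel of this process has the atom $d^{\alpha-2}\sigma^2/2$ and the density $u\mapsto d^{\alpha-1}\Lambda(d\cdot u)$. As $d\to0$, it converges vaguely to the kernel of Step 1 or Step 2, respectively. Lemma 5.1 yields the assertion.

*Step* 4. In case 3 we have $\Lambda(\pm u)=(c_\pm+o(1))\log(1/u)$ as $u\downarrow0$. Since $k_h\le1/h$, it follows that

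$$\sup_x\int k_h(x+u)\Lambda(du)\le(c_+\vee c_-+o(1))\log(1/h).$$

The first line of (5) at $x=0$, with $h=\sqrt c$, now gives

$$\rho(c)\le(c_+\vee c_-+o(1))\,c\log(1/c).$$

Conversely, put $d:=\sqrt{\rho(c)}$. On $(-2d,-d)$ we have $\mathcal Lv\ge2c\Lambda(3d)$, and on $(d,2d)$ we have $\mathcal Lv\ge2c\Lambda(-3d)$. Both are at most $\rho(c)$ by (4). The upper bound just proved implies $\log(1/d)\ge(\frac12+o(1))\log(1/c)$, and the matching lower bound follows. □

**6. Examples.** We go through some standard models, with parameters such that $E(S_1^2)<\infty$.

6.1. *Black–Scholes model and jump diffusions.* If $\sigma>0$, the band for the hedger is symmetric to first order, with half-width

$$\Big(\frac{3\varepsilon\sigma^2\Gamma_t^2}{4w_t}\Big)^{1/3}.$$

In the Black–Scholes model, $\Gamma_t$ is $S_t^2$ times the usual gamma, and we recover the cube-root rule of [23]. Theorem 4.1 yields the half-width $(3\varepsilon g^2/(2\beta))^{1/3}$, as in [9]. Additional jumps, of whatever activity, enter the leading order only through the frictionless quantities $\Gamma$, $g$ and $w$.

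6.2. *Tempered stable models.* Suppose that $\sigma=0$ and that the Lévy density behaves like $c_\pm|y|^{-1-\alpha}$ near $0$, with $\alpha\in(1,2)$. In the CGMY model we have $c_+=c_-$, and hence $p=q=\alpha/2$. For instance, $\alpha=3/2$ gives $\rho(c)\sim\rho_*c^{4/5}$ with $\rho_*\approx4.93\,c_+^{4/5}$.

If $c_+\ne c_-$, the band is asymmetric already at the leading order, in contrast to Section 6.1. In the extreme case $c_+=0$, its two parts are in the ratio $1:(\alpha-1)$.

6.3. *Normal inverse Gaussian model.* With scale parameter $\delta_{\rm NIG}$, the Lévy density behaves like $\delta_{\rm NIG}/(\pi y^2)$ near $0$. This is case 3, and

$$J_\varepsilon-J_0=\Big(\frac{\delta_{\rm NIG}}\pi E\int_0^T|\Gamma_t|\,dt+o(1)\Big)\varepsilon\log\frac1\varepsilon.$$

The numerical study in [8] finds the frictionless hedge in this model to be close to the Black–Scholes delta. The costs of implementing the two hedges are nevertheless of different orders as $\varepsilon\to0$.

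6.4. *Variance gamma model.* This process has finite variation. By Theorem 3.3, the loss is of order $\varepsilon$, and to first order nothing is gained by deviating from the hedge of [8].

## APPENDIX: CONSTRUCTION OF THE CORRECTOR

We prove Theorem 2.1. A fixed point argument of the kind in Step 1 is applied to a related Bellman equation in [10]. Observe first that, for any convex function $v$ with $|v'|\le c$,

$$0\le\mathcal L(v*k_h)\le\int\Big(\frac ch\wedge\frac{2c}{|y|}\Big)m(dy)\le2c\tau(h).\tag{A.1}$$

*Step* 1: *Existence.* Let $(P_t)$ be the semigroup of $Z$. The convex $c$-Lipschitz functions that vanish at $0$ form a convex set, which is compact for locally uniform convergence. For $t>0$ and $v$ in this set, put

$$\mathcal Tv(x):=\min_z\big(c|x-z|+tz^2+P_tv(z)\big).$$

The function $tz^2+P_tv(z)$ is strictly convex. The minimizer is the projection of $x$ on the compact interval where this function has a subgradient in $[-c,c]$. Thus $\mathcal Tv$ is convex and $c$-Lipschitz, with slopes $\pm c$ outside that interval.

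The interval lies in $[-c/t,c/t]$ and $Z_t$ is integrable, so $\mathcal T$ is continuous. By the Schauder–Tychonoff theorem, there are $v_t$ and $\rho_t$ with $\mathcal Tv_t=v_t+t\rho_t$. Let $I_t$ be the corresponding interval. We claim that

$$\rho_t-x^2\le\frac{P_tv_t(x)-v_t(x)}t\le\rho_t-x_{I_t}^2.\tag{A.2}$$

The first inequality follows by choosing $z=x$, and it is an equality on $I_t$. Outside $I_t$ we have $v_t(x)=v_t(x_{I_t})+c|x-x_{I_t}|$, while $P_tv_t$ is $c$-Lipschitz. This gives the second inequality.

The middle term of (A.2) is nonnegative by Jensen's inequality, so $I_t\subset[-\sqrt{\rho_t},\sqrt{\rho_t}]$. For any test function $\varphi$,

$$\frac{P_tv_t-v_t}t*\varphi=\frac1t\int_0^tP_s\mathcal L(v_t*\varphi)\,ds.$$

Taking $\varphi=k_1$ and using (A.1), we obtain $\rho_t\le1+2c\tau(1)$. Hence $(v_t,\rho_t,I_t)$ converges to some $(v,\rho,I)$ along a sequence $t\to0$.

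The measures $v_t''$ have supports in a fixed compact set. Therefore $\mathcal L(v_t*\varphi)$ converges uniformly to the bounded continuous function $\mathcal L(v*\varphi)$. Consequently (A.2) passes to (4).

*Step* 2: *The value.* Take any corrector and put $F:=v*k_h$. Let $A$ have finite long-run cost, and put $Y:=Z-A$. Itô's formula, as in (16), and (5) give

$$E\Big(\int_0^tY_s^2\,ds+c|A|_t\Big)\ge(\rho-h^2)t-E(F(Y_t)-F(Y_0)).$$

Since $E\int_0^tY_s^2ds=O(t)$, the last term is bounded above along some sequence $t\to\infty$. Thus the cost is at least $\rho-h^2$. If $Y$ is the reflection of $Z$ in $I^h$, the same formula and the second line of (5) bound the cost by $\rho+4h\sqrt\rho+2h^2$. Letting $h\to0$ proves (6). In particular, $\rho$ is unique, and the first inequality in (7) follows.

*Step* 3: *Uniqueness.* Let $v_1,v_2$ be correctors, and put $F_i:=v_i*k_h$ and $\varphi:=F_1''-F_2''$. By (5),

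$$\mathcal LF_1-\mathcal LF_2\le4h\sqrt\rho+3h^2$$

on the support of $F_1''$, and the same holds with the indices exchanged. Denoting the Fourier transform by $\hat\varphi$, we obtain from Plancherel's identity

$$\frac1{2\pi}\int|\hat\varphi(\xi)|^2\int\frac{1-\cos\xi y}{\xi^2y^2}\,m(dy)\,d\xi=\int\varphi\,\mathcal L(F_1-F_2)\,dx\le4c(4h\sqrt\rho+3h^2).$$

The inner integral is positive for almost all $\xi$. As $h\to0$, Fatou's lemma yields $v_1''=v_2''$.

Finally, $I$ is the convex hull of the support of $v''$. Otherwise $\mathcal Lv$ would be convex on a subinterval of $I$ beyond that hull, because $\Lambda$ is convex on each half-line. But there it equals the strictly concave function $\rho-x^2$.

*Step* 4: *Bounds.* The upper bound for $\rho(c)$ in (7) follows from (A.1) and the first line of (5) at $x=0$. For the lower bound, put $d:=\sqrt\rho$. The measure $v''$ has mass $2c$ and lives on $[-d,d]$. By (4) and (3),

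$$4d\rho\ge(\mathcal Lv)([-2d,2d])\ge2c\Lambda([-d,d])\ge cd\,\tau(d).\qquad\square$$
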